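\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of singularity formation for a family of
one-dimensional quasilinear wave equations beyond the variational case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sugiyama recently proved that, for $1<\lambda<2$, the equation
\[
  u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)(u_x)^2
\]
has solutions of small amplitude whose gradient blows up in finite time. We
give a short proof of his theorem, with all of its estimates. We add to one
Riemann variable, suitably weighted, the $L^{2/\lambda}$ energy that it has
still to cross. The sum is almost nonincreasing along characteristics, and
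this one inequality replaces the separate energy, flux and pointwise
estimates of the original proof. No sign information on the Riemann variables
and no comparison principle between their suprema is needed. As a result, the
theorem holds for every nonzero profile.
\end{abstract}

\section{Introduction}

\subsection{Background and known results}

This note concerns the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
  u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)(u_x)^2, & t>0,\ x\in\R,\\
  u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\R.
\end{cases}
\end{equation}
The speed $c$ is smooth and positive on an open interval $I\ni0$, and
\[
  c_0=c(0)>0,\qquad c_1=c'(0)>0.
\]
The family \eqref{eq} goes back to Glassey, Hunter and Zheng \cite{GHZ2}; see
also Chen and Shen \cite{CS}.

For $\lambda=2$ one obtains the $p$-system, whose breakdown is classical (Lax
\cite{Lax}). For $\lambda=1$ one obtains the variational wave equation, for
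which Glassey, Hunter and Zheng \cite{GHZ} derived blow-up from conservation
of energy. Sugiyama \cite{S22} reached the range $0<\lambda\le1$ by replacing
the energy with an $L^{2/\lambda}$ estimate. At $\lambda=0$, by contrast, he
proved global existence for large data \cite{S26a}.

The range $1<\lambda<2$ was settled by Sugiyama in \cite{S26}. That is the
only earlier proof we know of, and our aim is to give a simpler one.

\subsection{Main theorem}

For $\phi\in C_0^\infty(\R)$ with $\phi\not\equiv0$, put
$m_\phi=\max(-\phi')$. This number is positive because $\phi$ has compact
support.

\begin{theorem}\label{main}
Let $1<\lambda<2$ and $\phi\in C_0^\infty(\R)$, $\phi\not\equiv0$. There are
$\delta_0,C>0$, depending only on $c,\lambda,\phi$, with the following
property. For all $\varepsilon>0$ and $0<\delta\le\delta_0$, the classical
solution of \eqref{eq} with
\begin{equation}\label{data}
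  u_0(x)=\delta\phi(x/\varepsilon),\qquad u_1(x)=-c(u_0(x))u_0'(x)
\end{equation}
has lifespan $T^*\le C\varepsilon/\delta$, and
\begin{equation}\label{blow}
  \limsup_{t\to T^*}\bigl(\|u_t(t)\|_{L^\infty}+\|u_x(t)\|_{L^\infty}\bigr)
  =\infty.
\end{equation}
Moreover, for $0\le t<T^*$ we have $|u|\le C\delta$,
$c_0/2\le c(u)\le2c_0$, and
\[
  \int_\R\bigl(|u_t|^{2/\lambda}+|u_x|^{2/\lambda}\bigr)\,dx
  \le C\delta^{2/\lambda}\varepsilon^{1-2/\lambda}.
\]
\end{theorem}

The estimates in the proof have two further consequences, which are not
needed for Theorem \ref{main}.

\begin{proposition}\label{extra}
The solution in Theorem \ref{main} satisfies
\begin{equation}\label{holder}
  |u(t,x)-u(s,y)|\le C\delta\varepsilon^{\lambda/2-1}
  \bigl(|t-s|^{1-\lambda/2}+|x-y|^{1-\lambda/2}\bigr)
\end{equation}
on $[0,T^*)\times\R$, and so extends to $t=T^*$ with the same bound. Its
lifespan satisfies
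\begin{equation}\label{sharp}
  \Bigl|\frac{\delta}{\varepsilon}\,T^*-\frac{2}{\lambda c_1m_\phi}\Bigr|
  \le C\delta.
\end{equation}
\end{proposition}

\begin{remark}
Theorem \ref{main} and \eqref{holder} are the results of \cite{S26}, where it
is assumed in addition that $\phi'(0)<0$ and $\sup(-\phi')>\sup\phi'$.
Formula \eqref{sharp} shows that the bound on $T^*$ has the right order. For
lifespan asymptotics when $\lambda=2$, see Sugiyama and Yamanoi \cite{SY} and
the references there.
\end{remark}

\subsection{Difficulty and the idea of proof}

Put $p=2/\lambda$, $\theta=2-p$, and
\[
  R=u_t+c(u)u_x,\qquad S=u_t-c(u)u_x,\qquad P(t)=\max_xS(t,x).
\]
Initially $R=0$. As long as $R$ is small compared with $P$, the function $P$
obeys a Riccati inequality. The difficulty is that $R$ is driven by $S^2$,
whereas the available energy controls only $|S|^p$, and $p<2$.

In \cite{S26} this is overcome in three stages. First, $R$ is shown to be
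nonpositive. Next, $\sup(-R)$ and $\sup(-S)$ are compared with $P$ by a
first-contact argument with Dini derivatives. Finally, a bootstrap is run on
four bounds: for the $L^p$ energy, for its flux through the sides of a
characteristic triangle, for $\sup(-R)$, and for $u$.

We estimate instead the single function
\begin{equation}\label{Z}
  Z(t,x)=\frac{|R(t,x)|}{KP(t)^\theta}
  +\int_{-\infty}^x\bigl(|R|^p+|S|^p\bigr)(t,y)\,dy,
\end{equation}
where $K$ is a large constant. Along a leftward characteristic, $S$ makes the
first term grow at a rate of at most $c_0|S|^p$. The second term loses
$2c(u)|S|^p$, which is the flux of energy across the characteristic. The loss
absorbs the growth, and what remains is of order $(\sup Z)^pP^{p\theta}$. This
is superlinear in $Z$ because $p>1$. It is integrable in time because
$p\theta=1-(p-1)^2<1$. Thus $Z$ stays small, which bounds $R$ and the energy
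at once. The negative part of $S$ takes one line, since $S+P$ is nondecreasing
along rightward characteristics.

Several ingredients are borrowed, although we prove them again below. The
$L^p$ identity is from \cite{S22}. The Riccati inequality for $P$, the
resulting integrability of $P^\gamma$ for $\gamma<1$, and the idea of bounding
$R$ by a multiple of $P^\theta$ are from \cite{S26}. Differentiating a maximum
as in Lemma \ref{sup} follows Constantin and Escher \cite{CE}. Paying for the
growth of a wave with the waves that approach it is the principle behind
Glimm's functional \cite{Glimm}, and Bressan and Chen \cite{BC} used
approaching energy as a weight for $\lambda=1$. Our contribution is the
function \eqref{Z} and the monotonicity of $S+P$, which make the rest of the
earlier argument unnecessary.

Section 2 contains two elementary lemmas. Theorem \ref{main} is proved in
Section 3 and Proposition \ref{extra} in Section 4.

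\medskip
\noindent{\bf Notation.}
We write $\partial_\pm=\partial_t\pm c(u)\partial_x$, and call the integral
curves of $\partial_\pm$ the plus and minus characteristics. The letter $C$
and the symbol $O(\cdot)$ involve constants depending only on
$c,\lambda,\phi$. Note that $1<p<2$ and $0<\theta<1$.

\section{Preliminary}

The only result we quote is the standard local theory (\cite{HKM},
\cite[Chapter 2]{Majda}), in the form also used in \cite{S22,S26}. If
$u_0,u_1\in C_0^\infty(\R)$ and $u_0(\R)\subset I$, then \eqref{eq} has a
unique maximal smooth solution $u:[0,T^*)\times\R\to I$. For each $T<T^*$, its
restriction to $[0,T]\times\R$ has compact support. If $T^*<\infty$ and $u$
stays in a compact subset of $I$, then \eqref{blow} holds.

\subsection{Riemann variables}

Let $a=c'(u)/(4c(u))$. Since $u_t=(R+S)/2$ and $u_x=(R-S)/(2c)$, we have
$\partial_xc(u)=2a(R-S)$, and \eqref{eq} gives
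\begin{align}
  \partial_-R&=a(R-S)\bigl(\lambda R+(2-\lambda)S\bigr),\label{R}\\
  \partial_+S&=a(S-R)\bigl(\lambda S+(2-\lambda)R\bigr)
  =a\bigl(S^2-R^2+(\lambda-1)(S-R)^2\bigr).\label{S}
\end{align}
We set
\[
  M=\max(|R|,|S|),\qquad w=|R|^p+|S|^p,\qquad
  V(t,x)=\int_{-\infty}^xw(t,y)\,dy,
\]
and $E(t)=\int_\R w\,dx$, $E_0=E(0)$. The functions $w$ and $V$ are $C^1$
because $p>1$.

\begin{lemma}\label{flux}
We have
\[
  |\partial_-R|\le4|a|M^2,\qquad
  \partial_-V\le-2c(u)|S|^p+8\int_\R|a|M^2|R|^{p-1}\,dy.
\]
\end{lemma}

\begin{proof}
The first bound is immediate from \eqref{R}. For the second, let
$\psi(z)=|z|^{p-1}\operatorname{sgn}z$. From \eqref{R} and $p\lambda=2$,
\[
  \partial_t|R|^p-\partial_x(c|R|^p)
  =p\psi(R)\partial_-R-2a(R-S)|R|^p
  =2(p-1)a(R-S)S\psi(R).
\]
In the same way, \eqref{S} gives
$\partial_t|S|^p+\partial_x(c|S|^p)=2(p-1)a(S-R)R\psi(S)$. Add these
identities, integrate over $(-\infty,x]$, and subtract $cV_x=cw$. The result
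is
\[
  \partial_-V=-2c|S|^p
  +2(p-1)\int_{-\infty}^xa(R-S)\bigl(S\psi(R)-R\psi(S)\bigr)\,dy.
\]
Since $1<p<2$, both $|S||R|^{p-1}$ and $|R||S|^{p-1}$ are at most
$M|R|^{p-1}$. Together with $|R-S|\le2M$, this proves the claim.
\end{proof}

\subsection{The supremum function}

\begin{lemma}\label{sup}
The function $P$ is locally Lipschitz on $[0,T^*)$. For almost every $t$, we
have $P'(t)=\partial_+S(t,x)$ at each point $x$ where $S(t,x)=P(t)$.
\end{lemma}

\begin{proof}
For $T<T^*$, the derivative $S_t$ is bounded on $[0,T]\times\R$, so $P$ is
Lipschitz on $[0,T]$. Suppose that $P$ is differentiable at $t>0$ and that
$S(t,x)=P(t)$. The function $s\mapsto P(s)-S(s,x)$ is nonnegative and vanishes
at $s=t$, so $P'(t)=S_t(t,x)$. Also $S_x(t,x)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Bootstrap argument}

Let $b=c_1/(12c_0)$, so that $a=3b$ where $u=0$. Fix $\eta>0$ such that
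$[-\eta,\eta]\subset I$ and
\begin{equation}\label{coef}
  c_0/2\le c(u)\le2c_0,\qquad 2b\le a\le4b
  \qquad\text{whenever }|u|\le\eta.
\end{equation}
We assume $\delta\le1$ and $\delta\|\phi\|_{L^\infty}\le\eta/2$.

The solution with parameter $\varepsilon$ is obtained from the one with
parameter $1$ by the substitution $(t,x)\mapsto(t/\varepsilon,x/\varepsilon)$.
Every assertion of Theorem \ref{main} and Proposition \ref{extra} is invariant
under this scaling. It therefore suffices to treat one value of $\varepsilon$
for each $\delta$, and we take
\begin{equation}\label{eps}
  \varepsilon=\delta\max_y\bigl\{-2c(\delta\phi(y))\phi'(y)\bigr\}
  \in[c_0m_\phi\delta,\,4c_0m_\phi\delta].
\end{equation}
Since $S(0,x)=-2c(u_0)u_0'$ is supported in an interval of length
$O(\varepsilon)$, this choice gives
\begin{equation}\label{init}
  R(0,\cdot)=0,\qquad P(0)=1,\qquad |S(0,\cdot)|\le B,\qquad
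  0<E_0\le C\delta,
\end{equation}
where $B=4\|\phi'\|_{L^\infty}/m_\phi\ge1$. Define $Z$ by \eqref{Z} with
$K=16bB/c_0$, and take $\delta$ so small that $8KE_0\le1$.

Suppose that $0<T<T^*$ and that, on $[0,T]\times\R$,
\begin{equation}\label{H}
  |u|\le\eta,\qquad P\ge\tfrac12,\qquad Z\le2E_0.
\end{equation}
Both terms of $Z$ are nonnegative, and $P^\theta\le2P$. Hence
\begin{equation}\label{RE}
  |R|\le2KE_0P^\theta\le P/2,\qquad E\le2E_0.
\end{equation}

\begin{proposition}\label{riccati}
Under \eqref{H}, we have $P'\ge bP^2$ almost everywhere on $[0,T]$. Moreover,
$P\ge1$, $M\le BP$, and
\begin{equation}\label{int}
  \int_0^TP^{p\theta}\,dt\le\frac1{b(p-1)^2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{S}, \eqref{coef} and \eqref{RE},
\[
  \partial_+S\ge a(S^2-R^2)\ge2bS^2-bP^2.
\]
At a maximum point of $S$, Lemma \ref{sup} turns this into $P'\ge bP^2$. In
particular, $P$ is increasing and $P\ge1$. Adding the two inequalities shows
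that $S+P$ is nondecreasing along every plus characteristic. By \eqref{init},
$-S\le P+B-1\le BP$, and so $M\le BP$. Finally, $1-p\theta=(p-1)^2$, so
\[
  b\int_0^TP^{p\theta}\,dt\le\int_0^TP^{p\theta-2}P'\,dt
  \le\int_1^\infty z^{p\theta-2}\,dz=\frac1{(p-1)^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{key}
Under \eqref{H}, we have $Z\le E_0+CE_0^p$ and $|u|\le C\delta$ on
$[0,T]\times\R$.
\end{proposition}

\begin{proof}
By Proposition \ref{riccati}, $M^2=M^\theta M^p\le BP^\theta w$. The choice of
$K$ then gives $4aM^2\le c_0KP^\theta w$, and Lemma \ref{flux} becomes
\[
  \frac{|\partial_-R|}{KP^\theta}\le c_0|R|^p+c_0|S|^p,\qquad
  \partial_-V\le-c_0|S|^p+2c_0KP^\theta\|R(t)\|_{L^\infty}^{p-1}E.
\]
Along a minus characteristic, $Z$ is a Lipschitz function of $t$. Since
$P^{-\theta}$ is decreasing, the derivative of $Z$ is almost everywhere at
most the sum of the two left-hand sides. The terms $c_0|S|^p$ cancel, and
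\eqref{RE} yields
\[
  \partial_-Z\le c_0|R|^p+2c_0KP^\theta\|R(t)\|_{L^\infty}^{p-1}E
  \le3c_0(2KE_0)^pP^{p\theta}.
\]
Since $Z(0,\cdot)\le E_0$, the first claim follows from \eqref{int}.

For the second, integrate $\partial_+u=R$ along a plus characteristic. By
\eqref{RE}, \eqref{int} and $P^\theta\le P^{p\theta}$,
\[
  |u|\le\delta\|\phi\|_{L^\infty}+2KE_0\int_0^TP^{\theta}\,dt\le C\delta.
  \qedhere
\]
\end{proof}

\subsection{Completion of the proof}

The constants above do not depend on $T$. Since $p>1$ and $E_0\le C\delta$,
we can choose $\delta_0$ so that, for $\delta\le\delta_0$, Propositions
\ref{riccati} and \ref{key} improve \eqref{H} to
\[
  |u|\le\eta/2,\qquad P\ge1,\qquad Z\le\tfrac32E_0.
\]
These stronger bounds hold at $t=0$. The functions $\|u(t)\|_{L^\infty}$,
$P(t)$ and $\sup_xZ(t,x)$ are continuous as long as $P>0$. Hence \eqref{H}
holds for every $T<T^*$.

Now $P\ge1$ and \eqref{int} give $T\le C$ for every $T<T^*$, so $T^*\le C$. We
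also have $|u|\le C\delta$, the bounds \eqref{coef}, and
\[
  \int_\R\bigl(|u_t|^p+|u_x|^p\bigr)\,dx\le CE(t)\le C\delta.
\]
Because $\varepsilon$ is comparable to $\delta$ by \eqref{eps}, these are the
required estimates. Finally, $T^*<\infty$ and $|u|\le\eta$, so the
continuation criterion gives \eqref{blow}. \qed

\section{Proof of Proposition \ref{extra}}

We keep the normalization \eqref{eps}, under which
$\delta\varepsilon^{\lambda/2-1}$ is comparable to $\delta^{1/p}$. Since
$\|u_x(t)\|_{L^p}\le C\delta^{1/p}$, H\"older's inequality gives
\eqref{holder} when $s=t$.

Let $s<t$, and let $x_+$ be the plus characteristic through $(t,x)$. From
$(1/P)'\le-b$ we get $P(\tau)\le1/(b(t-\tau))$ for $\tau<t$. By \eqref{RE} and
$t-s\le C$,
\[
  |u(t,x)-u(s,x_+(s))|\le C\delta\int_s^t(t-\tau)^{-\theta}\,d\tau
  \le C\delta(t-s)^{p-1}\le C\delta^{1/p}(t-s)^{1-1/p}.
\]
As $|x_+(s)-y|\le|x-y|+2c_0(t-s)$, the case of equal times now gives
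\eqref{holder} in general. The extension to $t=T^*$ follows by uniform
continuity.

For \eqref{sharp}, note that $|u|\le C\delta$ and $|R|\le C\delta P$. Lemma
\ref{sup} and \eqref{S} then give
\[
  -\Bigl(\frac1P\Bigr)'=\frac{\lambda c_1}{4c_0}+O(\delta)
  \qquad\text{almost everywhere.}
\]
The increasing function $P$ tends to infinity as $t\to T^*$, by \eqref{blow}
and $M\le BP$. Integrating over $(0,T^*)$, we find
$T^*=4c_0/(\lambda c_1)+O(\delta)$. Since
$\varepsilon/\delta=2c_0m_\phi+O(\delta)$ by \eqref{eps}, this proves
\eqref{sharp}. \qed

\end{document}
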